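\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Dm}{\Diamond}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathrm K}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Hub}{\mathrm{Hub}}
\newcommand{\Body}{\mathrm{Body}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\ite}[3]{(#1\mathrel{?}#2:#3)}

\title{Hereditary structural completeness and projective unification
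in non-transitive modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Above $\mathrm{K4}$, the hereditarily structurally complete logics and the logics with projective
unification have been classified. We prove that both properties are $\Pi^0_2$-complete for finitely
axiomatizable normal modal logics, and already for $2$-transitive ones. We also give an axiomatic
criterion of projective unification for non-transitive analogues of $\mathrm{S4.3}$, prove that a
least $n$-transitive logic with projective unification exists for $n=1$ and for no $n\ge 2$, and show
that neither property implies pretransitivity.
\end{abstract}

\section{Introduction}

A normal modal logic $\Lambda$ is \emph{structurally complete} if all its admissible rules are
derivable, and \emph{hereditarily structurally complete} (HSC) if the same holds for all its normal
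extensions. A substitution $\sigma$ is a \emph{unifier} of a formula $\varphi$ if
$\sigma\varphi\in\Lambda$. A unifier is \emph{projective} if the equivalences
$\sigma p\leftrightarrow p$ are derivable from $\varphi$. We say that $\Lambda$ has \emph{projective
unification}, or is \emph{projective}, if every formula with a unifier has a projective one. The two
properties are closely related: in a projective logic, every admissible rule with a unifiable premise
is derivable~\cite{Dzi11}.

Both properties are well understood in the presence of transitivity. Citkin~\cite{Cit78} proved that
an intermediate logic is HSC iff it is valid in none of five finite frames. Rybakov~\cite{Ryb95}
obtained a theorem of the same form for the extensions of $\mathrm{K4}$, and his list of frames was
corrected by Carr~\cite{Car22}. In particular, one can decide from the axioms whether a finitely
axiomatizable transitive logic is HSC. Lemal~\cite{Lem23} extended the classification to the logics
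above $\mathrm{wK4}$.

The projective intermediate logics are the extensions of the G\"odel--Dummett logic, a result due to
Wro\'nski (see~\cite{DKW22}). Dzik and Wojtylak~\cite{DW12} proved that $\mathrm{S4.3}$ is the least
projective extension of $\mathrm{S4}$, and Kost~\cite{Kos18} proved that
\[
  \mathrm{K4D1}:=\mathrm{K4}+\Box(\Box p\to q)\vee\Box(\Box q\to p)
\]
is the least projective extension of $\mathrm{K4}$. In both cases all larger logics are projective too.

The natural next step is to consider the logics
\[
  \mathrm{K4}_n:=\K+p\wedge\Box p\wedge\dots\wedge\Box^np\to\Box^{n+1}p,\qquad n\ge1,
\]
of which $\mathrm{K4}_1$ is $\mathrm{wK4}$. The extensions of $\mathrm{K4}_n$ are called
\emph{$n$-transitive}, and a logic is \emph{pretransitive} if it is $n$-transitive for some $n$. Here
only partial results are available. Pretransitive logics with a weak symmetry axiom are
projective~\cite{Kos22}, as are discriminator varieties in general (see~\cite{Dzi11}). Balbiani and
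Gougeon~\cite{BG22} characterized projective formulas by means of duality and showed that the
projective extensions of $\mathrm{K5}$ are the extensions of $\mathrm{K45}$. To our knowledge, the
following questions have remained open:
\begin{itemize}
  \item Is there an effective classification of the HSC logics, or of the projective logics, among
        all normal logics, or at least among the $n$-transitive ones?
  \item Does $\mathrm{K4}_n$ have a least projective extension?
  \item Is every HSC logic, or every projective logic, pretransitive?
\end{itemize}

We answer all three. Both properties turn out to be $\Pi^0_2$-complete for finitely axiomatizable
extensions of $\mathrm{K4}_2$. Thus the line of results of Citkin, Rybakov, Carr, and Lemal has no
effective continuation even to the next logic in the sequence $\mathrm{K4}_n$. A least projective
extension of $\mathrm{K4}_n$ exists only for $n=1$, and we axiomatize it. Finally, one of the usual
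axiomatizations of $\mathrm{S4.3}$ still gives a projective logic when the transitivity axiom is
deleted. With the McKinsey axiom added, this logic is HSC but not pretransitive. The common tool is a
criterion of projectivity which assumes no form of transitivity.

The plan of the paper is the following.

Section~\ref{s:basic} fixes the notation and recalls standard facts.

Section~\ref{s:logics} introduces the axioms occurring in the criterion and states the results.

Section~\ref{s:unif} proves the criterion and answers the third question.

Section~\ref{s:frames} describes an auxiliary construction of frames.

Sections~\ref{s:undec} and~\ref{s:least} answer the first and the second question.

Section~\ref{s:open} lists some remaining problems.

\section{Basic notions}\label{s:basic}

We refer to~\cite{CZ97} for the background on modal logic.

\subsection{Logics, frames, and models}

By a \emph{logic} we mean a normal unimodal logic. We take $\Dm$ as the primitive modality and put
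$\Box^{\le n}\varphi:=\bigwedge_{i=0}^n\Box^i\varphi$ and
$\Dm^{\le n}\varphi:=\bigvee_{i=0}^n\Dm^i\varphi$. Definition by cases is abbreviated as
\[
  \ite{\chi}{\varphi}{\psi}:=(\chi\wedge\varphi)\vee(\neg\chi\wedge\psi).
\]
We write $\varphi\vdash_\Lambda\psi$ for the global consequence relation, that is, if
$\Box^{\le m}\varphi\to\psi\in\Lambda$ for some $m$.

In a frame $\F=(W,R)$, a world $x$ \emph{sees} the elements of $R(x):=\{y\mid xRy\}$. We put
$R^{\le n}:=\bigcup_{i=0}^nR^i$. A set $U\subseteq W$ is an \emph{upset} if $R(x)\subseteq U$ for all
$x\in U$, and it is \emph{proper} if $U\ne W$. The logic of $\F$ is denoted by $\Log\F$.

In a model $\M=(W,R,\vartheta)$, the truth set of $\varphi$ is denoted by $\vartheta(\varphi)$. Such
sets are called \emph{definable}. A formula is \emph{true in $\M$} if it is true at all worlds, and
\emph{constant on} a set $X$ if it has the same truth value at all worlds of $X$. For a substitution
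$\sigma$, let $\M^\sigma$ be the model on the same frame with the valuation
$\vartheta^\sigma(p):=\vartheta(\sigma p)$. Then $\vartheta^\sigma(\varphi)=\vartheta(\sigma\varphi)$
for all $\varphi$. Hence a logic which is true in $\M$ remains true when the variables are
reinterpreted by definable sets.

\subsection{Cones of the canonical model}

A \emph{$\Lambda$-cone} is a submodel of the canonical model of $\Lambda$ generated by one world, its
\emph{root}. We use the following standard facts.
\begin{itemize}
  \item[(C1)] $\Lambda$ is true in all $\Lambda$-cones, and each formula outside $\Lambda$ is false at
        the root of one of them. If $\varphi\nvdash_\Lambda\bot$, then $\varphi$ is true in some
        $\Lambda$-cone.
  \item[(C2)] If $y\notin R(x)$ in a cone, then some formula $\alpha$ is false at $y$ while
        $\Box\alpha$ is true at $x$. The same holds with $R^{\le n}$ and $\Box^{\le n}$ in place of
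        $R$ and $\Box$.
  \item[(C3)] (Compactness.) In a cone, a nonempty chain of nonempty sets of the form
        $R(x)\cap\vartheta(\psi)$ has a nonempty intersection.
  \item[(C4)] If $\Lambda$ is $n$-transitive, then all sets $R^{\le n}(x)$ in a $\Lambda$-cone are
        upsets.
\end{itemize}

\subsection{Unifiers and admissible rules}

A rule $\varphi/\psi$ is \emph{admissible} in $\Lambda$ if every unifier of $\varphi$ is a unifier of
$\psi$, and \emph{derivable} if $\varphi\vdash_\Lambda\psi$. A projective unifier $\sigma$ of $\varphi$
satisfies $\varphi\vdash_\Lambda\sigma p\leftrightarrow p$ for the variables $p$ of $\varphi$. We let
it fix the other variables, so that $\varphi\vdash_\Lambda\sigma\chi\leftrightarrow\chi$ for all
formulas $\chi$. The next lemma is immediate from the definition, since truth is preserved in
generated submodels.

\begin{lemma}\label{l:repair}
Let $\sigma$ be a projective unifier of $\varphi$ in $\Lambda$, and let $\Lambda$ be true in $\M$.
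Then $\varphi$ is true in $\M^\sigma$, and the valuations of $\M$ and $\M^\sigma$ agree on every upset
contained in $\vartheta(\varphi)$.
\end{lemma}

We pass from projectivity to structural completeness by the usual argument (cf.~\cite{Dzi11,DW12}).

\begin{lemma}\label{l:hsc}
Let $\Lambda$ be a projective logic containing $\Dm\top$. Suppose that, for any finitely many
variables, every $\Lambda$-cone has a nonempty upset on which they are constant. Then $\Lambda$ is HSC.
\end{lemma}
\begin{proof}
Let $\varphi/\psi$ be admissible in $\Lambda'\supseteq\Lambda$. If $\varphi\vdash_\Lambda\bot$, the
rule is derivable. Otherwise $\varphi$ is true in some $\Lambda$-cone. Take a nonempty upset of this
cone on which the variables of $\varphi$ are constant, and let $\tau$ replace each of them by its value
$\top$ or $\bot$ on this upset. The variable-free formula $\tau\varphi$ is true on the upset. In the
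presence of $\Dm\top$, every variable-free formula is equivalent to $\top$ or $\bot$, so
$\tau\varphi\in\Lambda$. Hence $\varphi$ has a projective unifier $\sigma$ in $\Lambda$. By
admissibility $\sigma\psi\in\Lambda'$, and $\varphi\vdash_\Lambda\sigma\psi\leftrightarrow\psi$.
Thus $\varphi\vdash_{\Lambda'}\psi$.
\end{proof}

\section{Non-transitive analogues of S4.3}\label{s:logics}

For $n,k\ge1$, consider the formulas
\begin{align*}
  \Lin_n&:=\Box^{\le n+1}(\Box^{\le n}p\to q)\vee\Box^{\le n+1}(\Box q\to p),\\
  \Dom_{n,k}&:=\neg q\wedge\Box^{\le n+1}(q\to\Box q)\wedge\bigwedge_{i=1}^k\Dm(q\wedge p_i)
      \to\Dm\Bigl(q\wedge\bigwedge_{i=1}^k\Dm p_i\Bigr)
\end{align*}
and the logics
\begin{align*}
  \mathrm P_n&:=\K+\Lin_n+\{\Dom_{n,k}\mid k\ge1\},\\
  \mathrm{TN}&:=\K+(\Box p\to p)+\bigl(\Box(\Box p\to\Box q)\vee\Box(\Box q\to\Box p)\bigr),\\
  \mathrm{TN.1}&:=\mathrm{TN}+\Dm(\Box p\vee\Box\neg p).
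\end{align*}
Adding the transitivity axiom to $\mathrm{TN}$ gives $\mathrm{S4.3}$.

\subsection{Semantics of the axioms}

\begin{definition}
A frame, or a model on it, is \emph{$n$-linear} if $y\in R^{\le n}(x)$ or $x\in R(y)$ for all worlds
$x$ and $y$.
\end{definition}

In an $n$-linear frame, a world outside an upset sees all worlds of this upset.

\begin{lemma}\label{l:lin}
$\Lin_n$ is valid in all $n$-linear frames. If $\Lin_n\in\Lambda$, then all $\Lambda$-cones are
$n$-linear.
\end{lemma}
\begin{proof}
If $\Lin_n$ is refuted, there are worlds $x\vDash\Box^{\le n}p\wedge\neg q$ and
$y\vDash\Box q\wedge\neg p$. Then $y\notin R^{\le n}(x)$ and $x\notin R(y)$.

Let $\Lin_n\in\Lambda$ and consider a $\Lambda$-cone with the root $w$. If $x,y\in R^{\le n+1}(v)$ for
some $v$, then the pair $x,y$ satisfies the condition of $n$-linearity, since otherwise (C2) gives an
instance of $\Lin_n$ which is false at $v$. We prove the condition for $x,y\in R^{\le m}(w)$ by
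induction on $m$. The case $m=0$ is trivial. Let $x\in R^{\le1}(x')$ and $y\in R^{\le1}(y')$, where
$x',y'\in R^{\le m}(w)$. By the induction hypothesis, $y'\in R^{\le n}(x')$ or $x'\in R(y')$. So
$x,y\in R^{\le n+1}(v)$ for $v=x'$ or for $v=y'$.
\end{proof}

\begin{lemma}\label{l:dom}
Let $\F$ be an $n$-linear frame.
\begin{enumerate}
  \item If $\neg q\wedge\Box^{\le n+1}(q\to\Box q)$ is true at $w$ in a model on $\F$, then
        $R(w)\cap\vartheta(q)$ is a proper upset.
  \item $\Dom_{n,k}$ is valid in $\F$ iff, for every proper upset $U$ and all $x_1,\dots,x_k\in U$,
        some world of $U$ sees all of $x_1,\dots,x_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in R(w)\cap\vartheta(q)$ and $xRy$. Then $q$ is true throughout $R^{\le n}(y)$, so
$w\notin R^{\le n}(y)$, and $y\in R(w)$ by $n$-linearity. Since $w\notin\vartheta(q)$, this proves the
first claim, and the ``if'' part of the second follows. For the converse, interpret $q$ by $U$ and
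$p_i$ by $\{x_i\}$, and evaluate $\Dom_{n,k}$ at a world outside $U$.
\end{proof}

\subsection{Statement of the results}

\begin{theorem}\label{t:undec}
Let $\Lambda_0$ be $\K$ or $\mathrm{K4}_n$ with $n\ge2$. Then the sets
\[
  \{\alpha\mid\Lambda_0+\alpha\text{ is HSC}\}\quad\text{and}\quad
  \{\alpha\mid\Lambda_0+\alpha\text{ is projective}\}
\]
are $\Pi^0_2$-complete.
\end{theorem}

Being valid in no member of a recursively enumerable family of finite frames is a $\Pi^0_1$ condition
on $\Lambda_0+\alpha$. So we obtain the following.

\begin{corollary}
Among the $2$-transitive logics, neither the HSC logics nor the projective logics are characterized by
a recursively enumerable family of forbidden finite frames.
\end{corollary}

\begin{theorem}\label{t:crit}
For a logic $\Lambda$ containing $\Lin_n$, the following are equivalent:
\begin{enumerate}
  \item $\Lambda$ is projective;
  \item for each $k\ge1$, the formula $\Box p_1\vee\dots\vee\Box p_k$ has a projective unifier in
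        $\Lambda$;
  \item $\Lambda\supseteq\mathrm P_n$.
\end{enumerate}
\end{theorem}

Lemmas~\ref{l:lin} and~\ref{l:dom} show that $\mathrm{K4D1}\supseteq\mathrm P_1$, and that
$\Lambda\supseteq\mathrm P_n$ whenever $R^{\le n}$ is the total relation in all $\Lambda$-cones. Thus
Theorem~\ref{t:crit} covers the projective modal logics listed in the introduction.

\begin{theorem}\label{t:least}
An extension of $\mathrm{wK4}$ is projective iff it contains $\mathrm P_1$. The logic
$\mathrm{wK4}+\mathrm P_1$ is not finitely axiomatizable. The logics $\K$ and $\mathrm{K4}_n$,
$n\ge2$, have no minimal projective extensions.
\end{theorem}

\begin{theorem}\label{t:TN}
$\mathrm{TN}$ and $\mathrm{TN.1}$ are projective, have the finite model property, and are not
pretransitive. Moreover, $\mathrm{TN.1}$ is HSC.
\end{theorem}

\section{Projective unifiers without transitivity}\label{s:unif}

A projective unifier has to change each model so that $\varphi$ becomes true, without touching the
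upsets on which $\varphi$ is true already. In general, the largest such upset is not definable. We
work instead with its approximations $\Box^{\le j}\varphi$, and cut the model at a place where several
consecutive approximations realize the same subformulas.

\subsection{Layers and plans}

Fix $n\ge1$ and a formula $\varphi$. Let $\Psi$ be the set of all $\psi$ such that $\Dm\psi$ is a
subformula of $\varphi$, and put $N:=(|\Psi|+1)(n+2)$ and $\varepsilon_j:=\Box^{\le j}\varphi$. For a
model $\M=(W,R,\vartheta)$, put
\[
  E_j:=\vartheta(\varepsilon_j),\qquad S_j:=\{\psi\in\Psi\mid E_j\cap\vartheta(\psi)\ne\emptyset\}.
\]
Both sequences decrease, and $R(x)\subseteq E_j$ for all $x\in E_{j+1}$.

\begin{lemma}\label{l:layers}
Let $\M$ be $n$-linear. If $x\notin E_j$, then $E_{j+n}\subseteq R(x)$. If $x\notin E_N$, then
$E_n\subseteq R^{\le N+1}(x)$.
\end{lemma}
\begin{proof}
If $x\notin E_j$ and $y\in E_{j+n}$, then $R^{\le n}(y)\subseteq E_j$. So $x\notin R^{\le n}(y)$, and
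$y\in R(x)$. If $x\notin E_N$, then some world of $R^{\le N}(x)$ is outside $E_0$, and it sees all of
$E_n$ by the first claim.
\end{proof}

\begin{definition}
A \emph{plan} is a triple $\pi=(j,S,a)$, where $n<j\le N$, $S\subseteq\Psi$, and $a$ maps the
variables of $\varphi$ to $\{\bot,\top\}$. The plan \emph{fits} $\M$ if $S_{j-1}=S_{j+n+1}=S$ and the
formula
\[
  \omega_\pi:=\varepsilon_j\wedge\bigwedge_p\bigl(p\leftrightarrow a(p)\bigr)
     \wedge\bigwedge_{\psi\in S}\Dm\psi
\]
is true at some world of $\M$. The substitution $\theta_\pi$ is given by
$\theta_\pi p:=\ite{\varepsilon_j}{p}{a(p)}$.
\end{definition}

The $\theta_\pi$ are variants of the L\"owenheim substitutions used by Ghilardi~\cite{Ghi00}.

\begin{lemma}\label{l:fit}
If a plan $\pi$ fits an $n$-linear model $\M$, then $\theta_\pi\varphi$ is true in $\M$.
\end{lemma}
\begin{proof}
Let $\pi=(j,S,a)$ and $y\vDash\omega_\pi$. Define $f\colon W\to E_j$ by $f(x):=x$ for $x\in E_j$ and
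$f(x):=y$ otherwise. As $\varphi$ is true on $E_j$, it suffices to prove that
\[
  x\vDash\theta_\pi\chi\iff f(x)\vDash\chi
\]
for all worlds $x$ and all subformulas $\chi$ of $\varphi$. We use induction on $\chi$. The cases of
variables and Boolean connectives are clear. Let $\chi=\Dm\psi$. If $x\in E_{j+1}$, then $f$ fixes $x$
and all its successors, and the induction hypothesis applies.

Let $x\notin E_{j+1}$. We show that both sides are equivalent to $\psi\in S$. If
$x\vDash\theta_\pi\Dm\psi$, then $f(x')\vDash\psi$ for some $x'$, so $\psi\in S_j=S$. If
$f(x)\vDash\Dm\psi$, then $\psi\in S_{j-1}=S$. Conversely, let $\psi\in S$. Then $\psi$ is true at some
$v\in E_{j+n+1}$, and $xRv$ by Lemma~\ref{l:layers}. Since $f(v)=v$, the induction hypothesis gives
$x\vDash\theta_\pi\Dm\psi$. Also $\Dm\psi$ is true both at $x$ and at $y$, hence at $f(x)$.
\end{proof}

\begin{lemma}\label{l:exists}
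Let $\M$ be a cone of a logic containing $\mathrm P_n$. If $E_0\ne W$ and $E_N\ne\emptyset$, then some
plan fits $\M$.
\end{lemma}
\begin{proof}
The sets $S_{n+i(n+2)}$, $0\le i\le|\Psi|+1$, form a decreasing sequence of subsets of $\Psi$, so two
consecutive ones are equal. This gives $j$ with $n<j\le N$ and $S_{j-1}=S_{j+n+1}=:S$. It suffices to
find $y\in E_j$ at which all $\Dm\psi$, $\psi\in S$, are true: then $a$ is read off from $y$.

If $E_j\ne E_{j+1}$, any $y\in E_j\setminus E_{j+1}$ will do, because it sees all of $E_{j+n+1}$.
Otherwise $E_j$ is a nonempty proper upset. If $S=\emptyset$, any $y\in E_j$ will do. If
$S\ne\emptyset$, substitute $\varepsilon_j$ for $q$ and the members of $S$ for the $p_i$ in
$\Dom_{n,|S|}$. A world outside $E_j$ sees all of $E_j$, so it satisfies the premise of this instance.
The conclusion provides $y$.
\end{proof}

\subsection{Proof of the criterion}

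We now prove Theorem~\ref{t:crit}. The implication $1\Rightarrow2$ holds since substituting $\top$ for
all variables unifies $\Box p_1\vee\dots\vee\Box p_k$.

$2\Rightarrow3$. Suppose that $\Dom_{n,k}$ is false at a world $w$ of a $\Lambda$-cone. By
Lemmas~\ref{l:lin} and~\ref{l:dom}, $U:=R(w)\cap\vartheta(q)$ is an upset. Reinterpret each $p_i$ by
the complement of its truth set, and call the new model $\M$. In $\M$, the formula
$\Box p_1\vee\dots\vee\Box p_k$ is true on $U$, and each $p_i$ is false somewhere in $U$. Let $\sigma$
be a projective unifier of this formula. By Lemma~\ref{l:repair}, the formula is true at $w$ in
$\M^\sigma$, while each $p_i$ is still false somewhere in $U\subseteq R(w)$. This is a contradiction.

$3\Rightarrow1$. Let $\tau$ be a unifier of $\varphi$. For a plan $\pi=(j,S,a)$, put
\[
  \gamma_\pi:=\Dm^{\le N+1}\omega_\pi
   \wedge\bigwedge_{\psi\in S}\Dm^{\le N+1}(\varepsilon_{j+n+1}\wedge\psi)
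   \wedge\bigwedge_{\psi\in\Psi\setminus S}\neg\Dm^{\le N+1}(\varepsilon_{j-1}\wedge\psi).
\]
Since $j-1\ge n$, Lemma~\ref{l:layers} shows that, in every $n$-linear model $\M$,
\begin{equation}\label{e:agree}
  x\vDash\gamma_\pi\iff\pi\text{ fits }\M\qquad\text{for all }x\notin E_N.
\end{equation}
List all plans as $\pi_1,\dots,\pi_l$. For the variables $p$ of $\varphi$, define
\[
  \sigma_0p:=\tau p,\qquad
  \sigma_ip:=\ite{\gamma_{\pi_i}}{\theta_{\pi_i}p}{\sigma_{i-1}p},\qquad
  \sigma p:=\ite{\varepsilon_N}{p}{\sigma_lp}.
\]
Clearly $\varphi\vdash_\Lambda\sigma p\leftrightarrow p$. It remains to show that $\sigma\varphi$ is
true in every $\Lambda$-cone $\M$.

If $E_0=W$, then $\varphi$ and all $\sigma p\leftrightarrow p$ are true in $\M$, and we are done. Let
$E_0\ne W$. If no plan fits $\M$, then $E_N=\emptyset$ by Lemma~\ref{l:exists}. By~\eqref{e:agree}, all
$\sigma p\leftrightarrow\tau p$ are then true in $\M$, and $\tau\varphi\in\Lambda$. Otherwise, let
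$\pi$ be the last plan in the list which fits $\M$. The formula $\sigma p\leftrightarrow\theta_\pi p$
is true outside $E_N$ by~\eqref{e:agree}. It is also true on $E_N$, where both sides are equivalent to
$p$. Hence $\sigma\varphi$ is true in $\M$ by Lemma~\ref{l:fit}.\qed

\subsection{The logics TN and TN.1}

Here we prove Theorem~\ref{t:TN}. Call a frame \emph{nested} if it is reflexive and the sets $R(x)$
form a chain under inclusion. $\mathrm{TN}$ is valid in nested frames, and subframes of nested frames
are nested.

Every cone of an extension of $\mathrm{TN}$ is nested. Indeed, it is reflexive. If $y,z\in R(x)$, then
$R(y)$ and $R(z)$ are comparable, since otherwise (C2) gives $\alpha$ and $\beta$ with
$y\vDash\Box\alpha\wedge\neg\Box\beta$ and $z\vDash\Box\beta\wedge\neg\Box\alpha$. Let $w$ be the root.
If the sets $R(x)$, $x\in R^m(w)$, form a chain, then any two worlds of $R^{m+1}(w)$ have a common
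predecessor, so their sets of successors are comparable. The claim follows by induction.

A nested frame is $1$-linear, as $R(x)\subseteq R(y)$ implies $yRx$. Among any worlds
$x_1,\dots,x_k$, one with the largest set of successors sees all of them. By Lemmas~\ref{l:lin}
and~\ref{l:dom}, $\mathrm P_1\subseteq\mathrm{TN}$. So both logics are projective by
Theorem~\ref{t:crit}.

Consider a $\mathrm{TN.1}$-cone. By (C3), some world $t$ is seen by all worlds. We claim that
$R(t)=\{t\}$. Let $\alpha$ be true at $t$. By the additional axiom, each formula is constant on some
set $R(x)$. Since these sets form a chain, there is $x$ such that both $\alpha$ and $\Box\alpha$ are
constant on $R(x)$. As $t\in R(x)$, we have $x\vDash\Box\alpha$. As $x\in R(x)$, we get
$t\vDash\Box\alpha$. So every successor of $t$ satisfies all formulas true at $t$, and is equal to
$t$. Lemma~\ref{l:hsc}, applied with the upset $\{t\}$, shows that $\mathrm{TN.1}$ is HSC.

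For the finite model property we use selective filtration. Let $\varphi$ be false at the root $w$ of
a cone. For each subformula $\Dm\psi$ of $\varphi$ which is true somewhere in the cone, choose by (C3)
a world $v_\psi$ common to all nonempty sets $R(x)\cap\vartheta(\psi)$. Restrict the cone to $w$, the
worlds $v_\psi$ and, in the case of $\mathrm{TN.1}$, the world $t$. Every world satisfying $\Dm\psi$
sees $v_\psi$, so the restriction preserves the truth values of the subformulas of $\varphi$. Its frame
is finite and nested. If it contains $t$, it also validates $\Dm(\Box p\vee\Box\neg p)$.

Finally, consider the frame on $\{0,\dots,m\}\cup\{t\}$ in which every world sees $t$, $t$ sees only
itself, and $i$ sees $j$ iff $j\le i+1$. (Without $t$, it is a finite part of the recession
frame~\cite{Mak69}.) It validates $\mathrm{TN.1}$, and the shortest path from $0$ to $m$ has length
$m$. Hence neither logic is pretransitive.\qed

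\section{Frames with definable worlds}\label{s:frames}

In the logics constructed below, every variable-free formula is equivalent to $\top$ or $\bot$, so no
world can be marked by such a formula. We therefore embed an arbitrary frame into one where marks are
definable from \emph{any} nontrivial set. Frames with this kind of property are familiar from the study
of the lattice of modal logics, see, e.g.,~\cite{Blo80}.

\begin{definition}
Let $\B=(B,R_B)$ be a frame and $Y\subseteq B$. The frame $\D(\B,Y)=(D,R)$ is obtained by adding to $B$
new worlds $b$, $e$, $h$, and $h_v$ for $v\in Y$, and putting
\begin{gather*}
  R(b):=\{h\},\qquad R(e):=\{e,h\},\qquad R(x):=R_B(x)\cup\{b,h\}\ \text{ for }x\in B,\\
  R(h):=D\setminus\{h\},\qquad R(h_v):=D\setminus\{v\}.
\end{gather*}
\end{definition}

Every world other than $h$ sees $h$ and is seen by it. Hence $R^{\le2}=D\times D$.

\begin{lemma}\label{l:marks}
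There are formulas $\nu_b$, $\nu_e$, $\Hub$, and $\Body$ in one variable $g$ with the following
property. In every model on any frame $\D(\B,Y)$ in which $g$ is not constant on $D$, their truth sets
are $\{b\}$, $\{e\}$, $\{h\}\cup\{h_v\mid v\in Y\}$, and $B$ respectively.
\end{lemma}
\begin{proof}
Write $\Delta\chi:=\Dm\chi\wedge\Dm\neg\chi$ and put $\rho:=\Delta g\vee\Delta\Delta g$. Every formula
$\Delta\chi$ is false at $b$, so $b\nvDash\rho$. We check that $h\vDash\rho$. If $g$ is not constant on
$D\setminus\{h\}$, then $h\vDash\Delta g$. Otherwise $g$ has different values at $h$ and $e$. Then
$\Delta g$ is true at $e$ and false at $b$, so $h\vDash\Delta\Delta g$.

The worlds which see $b$ are exactly those other than $b$ and $e$. Hence the truth set of $\Box\rho$
is $\{b\}$ or $\{b,e\}$. Since $e$ sees itself and $b$ sees only $h$, in both cases
$\nu_b:=\Box\rho\wedge\neg\Dm\Box\rho$ defines $\{b\}$. It remains to put
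\[
  \nu_e:=\neg\nu_b\wedge\neg\Dm\nu_b,\qquad\Hub:=\Dm\nu_b\wedge\Dm\nu_e,\qquad
  \Body:=\Dm\nu_b\wedge\neg\Dm\nu_e.\qedhere
\]
\end{proof}

\section{Undecidability}\label{s:undec}

This section proves Theorem~\ref{t:undec}.

\subsection{Upper bounds}

Let $\Lambda=\Lambda_0+\alpha$. The existence of a unifier of $\varphi$ and the existence of a
projective unifier of $\varphi$ are $\Sigma^0_1$ conditions on $\alpha$ and $\varphi$. Therefore
projectivity of $\Lambda$ is $\Pi^0_2$.

For a rule $\rho$, let $\Lambda[\rho]$ be the least extension of $\Lambda$ closed under all
substitution instances of $\rho$. It is recursively enumerable, uniformly in $\alpha$ and $\rho$. The
rule is admissible in $\Lambda[\rho]$, and every extension of $\Lambda$ in which it is admissible
contains $\Lambda[\rho]$. So $\Lambda$ is HSC iff every rule $\rho$ is derivable in $\Lambda[\rho]$.
This is again a $\Pi^0_2$ condition.

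\subsection{Counter machines}

A \emph{machine} has counters $1,\dots,d$, states $0,\dots,Q$, where $Q\ge1$, and a finite set of
instructions $(s,o,i,s')$ with $o\in\{\mathrm{inc},\mathrm{dec},\mathrm{zero}\}$. Such an instruction
changes the state from $s$ to $s'$ and, respectively, increments the counter $i$, decrements it
(provided it is positive), or leaves it unchanged (provided it is zero). Machines may be
nondeterministic. A \emph{configuration} is a tuple $c=(s,m_1,\dots,m_d)$. It is \emph{reachable} if
some run leads to it from $c_0:=(0,0,\dots,0)$. Call a machine \emph{unbounded} if infinitely many
configurations with the state $1$ are reachable, and \emph{bounded} otherwise.

\begin{lemma}\label{l:hard}
The set of unbounded machines is $\Pi^0_2$-hard.
\end{lemma}
\begin{proof}
The set of indices of infinite recursively enumerable sets is $\Pi^0_2$-complete~\cite{Soa87}. From an
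index of a set $A$ one can compute a deterministic machine which does not use the counter $1$ and,
started with $m$ in the counter $2$ and zeros elsewhere, halts iff $m\in A$~\cite{Min67}. Let $1$ be
its halting state. Add a new state $0$, from which the machine may either increment the counters $1$
and $2$ and return to $0$, or start the deterministic computation. The reachable configurations with
the state $1$ then correspond bijectively to the elements of $A$.
\end{proof}

Fix a machine $P$. We represent its configurations by variable-free formulas, following the standard
method of~\cite[Chapter~16]{CZ97}. For $1\le j\le J:=d+1+Q$ and $1\le i\le d$, put
\begin{gather*}
  \lambda_0:=\Box\bot,\qquad\lambda_j:=\Dm\lambda_{j-1}\wedge\Box\lambda_{j-1},\qquad
  \alpha_j:=\Dm\lambda_0\wedge\Dm\lambda_j,\\
  \zeta_i:=\neg\Dm\alpha_i,\qquad\nabla_i\chi:=\Dm(\alpha_i\wedge\chi)\wedge\Box(\alpha_i\to\chi),\\
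  \kappa_s(\chi_1,\dots,\chi_d):=\alpha_{d+1+s}\wedge\bigwedge_{i=1}^d\nabla_i\chi_i.
\end{gather*}
For $c=(s,m_1,\dots,m_d)$, let
$\kappa_c:=\kappa_s(\nabla_1^{m_1}\zeta_1,\dots,\nabla_d^{m_d}\zeta_d)$. For an instruction
$I=(s,o,i,s')$, let $\pre_I$ and $\post_I$ be obtained from $\kappa_s(p_1,\dots,p_d)$ and
$\kappa_{s'}(p_1,\dots,p_d)$ by replacing the $i$-th arguments, respectively, with
\[
  p_i\text{ and }\nabla_ip_i\ \text{ if }o=\mathrm{inc};\qquad
  \nabla_ip_i\text{ and }p_i\ \text{ if }o=\mathrm{dec};\qquad
  \zeta_i\text{ and }\zeta_i\ \text{ if }o=\mathrm{zero}.
\]

\begin{lemma}\label{l:code}
\begin{enumerate}
  \item If $c\ne c'$ have the same state, then $\neg(\kappa_c\wedge\kappa_{c'})\in\K$.
  \item If $I$ leads from $c$ to $c'$, then some substitution of variable-free formulas turns $\pre_I$
        into $\kappa_c$ and $\post_I$ into $\kappa_{c'}$.
  \item If $P$ is bounded, there is a frame $\B$ with the following properties. The truth set $Y$ of
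        $\alpha_{d+2}$ is finite and strictly linearly ordered by the accessibility relation. The
        formula $\kappa_{c_0}$ is true at some world. In every model on $\B$ and for every $I$, if
        $\pre_I$ is true at some world, then $\post_I$ is true at some world.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\K$, the formula $\nabla_i\chi\wedge\nabla_i\chi'$ implies $\nabla_i(\chi\wedge\chi')$, and the
formulas $\nabla_i\bot$ and $\zeta_i\wedge\nabla_i\chi$ are refutable. Hence
$\nabla_i^m\zeta_i\wedge\nabla_i^{m'}\zeta_i$ is refutable for $m\ne m'$, which gives the first claim.
The second is immediate from the definitions.

For the third, take worlds $\ell_0,\dots,\ell_J$, worlds $a_{i,m}$ for $1\le i\le d$ and $m\ge0$, and
a world $x_c$ for each reachable $c=(s,m_1,\dots,m_d)$. The world $\ell_0$ sees nothing, and $\ell_j$
sees $\ell_{j-1}$. The world $a_{i,m}$ sees $\ell_0$, $\ell_i$ and, if $m>0$, $a_{i,m-1}$. The world
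$x_c$ sees $\ell_0$, $\ell_{d+1+s}$, and $a_{1,m_1},\dots,a_{d,m_d}$. Finally, add to the relation a
strict linear order on the finite set $Y$ of all $x_c$ such that $c$ has the state $1$.

The worlds $\ell_j$ have at most one successor, and all others have at least two. By induction,
$\lambda_j$ defines $\{\ell_j\}$. So $\alpha_i$ defines $\{a_{i,m}\mid m\ge0\}$ for $i\le d$, and
$\alpha_{d+1+s}$ defines the set of all $x_c$ with the state $s$. Consequently, in every model on $\B$:
\begin{itemize}
  \item $a_{i,m}\vDash\zeta_i$ iff $m=0$;
  \item $a_{i,m}\vDash\nabla_i\chi$ iff $m>0$ and $a_{i,m-1}\vDash\chi$;
  \item $\kappa_s(\chi_1,\dots,\chi_d)$ is true exactly at the worlds $x_{(s,m_1,\dots,m_d)}$ such
        that $a_{i,m_i}\vDash\chi_i$ for all $i$.
\end{itemize}
Thus $x_{c_0}\vDash\kappa_{c_0}$. If $\pre_I$ is true at a world, this world is $x_c$ for some $c$ to
which $I$ applies. The resulting configuration $c'$ is reachable, and $x_{c'}\vDash\post_I$.
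\end{proof}

\subsection{The logic of a machine}

For formulas $\chi$ and $\rho$, let $\chi^\rho$ be the relativization of $\chi$ to $\rho$: it fixes
the variables, commutes with Boolean connectives, and $(\Dm\chi)^\rho:=\Dm(\rho\wedge\chi^\rho)$. In any
model, the truth set of $\rho\wedge\chi^\rho$ is the truth set of $\chi$ in the submodel on
$\vartheta(\rho)$.

Take distinct variables $q,r,g,z,p_0,\dots,p_d$, and put
\begin{gather*}
  \delta:=q\wedge\neg r,\qquad\beta:=\delta\wedge\Body^\delta,\qquad\eta:=\delta\wedge\Hub^\delta,
  \qquad[\chi]:=\beta\wedge\chi^\beta,\\
  \mu:=\alpha_{d+2}\wedge z,\qquad\xi:=\eta\wedge\neg\Dm[\mu\wedge\neg\Dm\mu],\\
  H:=\neg q\wedge\Box^{\le2}\bigl((q\to\Box q)\wedge(r\to\Box r)\bigr)\wedge\Dm r
     \wedge\Dm(\delta\wedge g)\wedge\Dm(\delta\wedge\neg g).
\end{gather*}
The logic $\Lambda_P$ is the extension of $\mathrm{K4}_2$ by $\Dm\top$, $\Lin_2$, $\Dom_{2,1}$, and
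\begin{align}
  &\Dm^{\le2}(\Box^{\le2}p_0\vee\Box^{\le2}\neg p_0),\label{a:mck}\\
  &H\to\Dm[\kappa_{c_0}],\label{a:start}\\
  &H\wedge\Dm[\pre_I]\to\Dm[\post_I]\quad\text{for each instruction }I,\label{a:step}\\
  &H\wedge\Dm[\mu]\to\Dm\xi,\label{a:hub}\\
  &H\wedge\Dm[\mu]\wedge\Dm(q\wedge p_0\wedge\neg[\mu])\to\Box(\xi\to\Dm p_0).\label{a:see}
\end{align}
The last two axioms attach to each reachable configuration with the state $1$ a world which misses at
most the worlds representing this configuration. With infinitely many such configurations, any
finitely many worlds get a common predecessor, as the axioms $\Dom_{2,k}$ require. The next two lemmas
make this precise.

\begin{lemma}\label{l:yes}
If $P$ is unbounded, then $\Lambda_P$ is projective and HSC.
\end{lemma}
\begin{proof}
By (C4) and repeated use of~\eqref{a:mck}, every nonempty upset of a $\Lambda_P$-cone contains a
nonempty upset on which any given finitely many variables are constant. By Theorem~\ref{t:crit} and
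Lemma~\ref{l:hsc}, it therefore suffices to show that $\Dom_{2,k}\in\Lambda_P$ for all $k$.

Let the premise of $\Dom_{2,k}$ be true at the root $w$ of a $\Lambda_P$-cone. The cone is $2$-linear
and equals $R^{\le2}(w)$. Hence $U:=\vartheta(q)$ is an upset, $w\notin U$, and $U\subseteq R(w)$. The
sets $X_i:=U\cap\vartheta(p_i)$, $1\le i\le k$, are nonempty. We have to find a world of $U$ with a
successor in each $X_i$.

Let $V$ be the set of all $x\in U$ such that $p_1,\dots,p_k$ are constant on $R^{\le2}(x)$. This is a
definable upset, and it is nonempty by the first paragraph. By $2$-linearity, the $p_i$ are constant on
the whole of $V$. There are three cases.

\emph{Case 1: $V=U$.} Then $X_i=U$ for all $i$. Any world of $U$ will do, since it has a successor.

\emph{Case 2: $V\ne U$, and all $p_i$ are constant on $U\setminus V$.} By $\Dom_{2,1}$, some $u\in U$
has a successor in $U\setminus V$. Then $u\notin V$, so $u$ sees all of $V$. Each $X_i$ meets $V$ or
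contains $U\setminus V$. Thus $u$ is as required.

\emph{Case 3: some $p_j$ is not constant on $U\setminus V$.} Interpret $q$, $r$, and $g$ by $U$, $V$,
and $X_j$. Then $H$ is true at $w$, whatever the interpretation of $z,p_0,\dots,p_d$. We claim that
$w\vDash\Dm[\kappa_c]$ for all reachable $c$. For $c_0$ this is~\eqref{a:start}. If $I$ leads from $c$
to $c'$, take the substitution $p_i\mapsto\chi_i$ of Lemma~\ref{l:code}(2) and interpret each $p_i$,
$1\le i\le d$, by the truth set of $[\chi_i]$. Then $[\pre_I]$ and $[\post_I]$ have the same truth sets
as $[\kappa_c]$ and $[\kappa_{c'}]$, and~\eqref{a:step} gives the induction step.

Choose $x_i\in X_i$ for $1\le i\le k$. By Lemma~\ref{l:code}(1), the truth sets of the formulas
$[\kappa_c]$, where $c$ has the state $1$, are pairwise disjoint. As $P$ is unbounded, there is a
reachable $c$ with the state $1$ such that $[\kappa_c]$ is false at $x_1,\dots,x_k$. Interpret $z$ by
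the truth set of $[\kappa_c]$. Then $[\mu]$ has the same truth set, so $w\vDash\Dm[\mu]$.
By~\eqref{a:hub}, $\xi$ is true at some $u\in R(w)$, and $u\in U$ because $\xi$ implies $q$. Now
interpret $p_0$ by $X_i$, which does not affect $\xi$. The world $x_i$ satisfies
$q\wedge p_0\wedge\neg[\mu]$, so by~\eqref{a:see} the world $u$ has a successor in $X_i$. This holds
for every $i$.
\end{proof}

\begin{lemma}\label{l:no}
If $P$ is bounded, then $\Lambda_P$ is neither projective nor HSC.
\end{lemma}
\begin{proof}
Take $\B$ and $Y$ from Lemma~\ref{l:code}(3). Let $\F=(W,R)$ be obtained from $\D(\B,Y)$ by adding two
worlds $t$ and $w$, so that every world sees $t$, no world sees $w$, $R(t)=\{t\}$, and
$R(w)=D\cup\{t\}$. The upsets of $\F$ form the chain
\begin{equation}\label{e:chain}
  \emptyset\subset\{t\}\subset D\cup\{t\}\subset W,
\end{equation}
and each $R^{\le2}(x)$ is one of them.

We check that $\F$ validates $\Lambda_P$. It is serial and $2$-linear, and validates $\mathrm{K4}_2$.
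Every world of a proper upset has a predecessor in this upset, so $\Dom_{2,1}$ is valid by
Lemma~\ref{l:dom}. The world $t$ witnesses~\eqref{a:mck}.

Suppose that $H$ is true at $x$ under some valuation, and put $X:=R^{\le2}(x)$. Then
$X\cap\vartheta(r)$ and $X\cap\vartheta(q)$ are upsets. As all upsets are comparable, $H$ gives
\[
  \emptyset\subsetneq X\cap\vartheta(r)\subsetneq X\cap\vartheta(q)\subsetneq X.
\]
Comparing with~\eqref{e:chain}, we get $x=w$, $\vartheta(q)=D\cup\{t\}$, and $\vartheta(\delta)=D$.
Moreover, $g$ is not constant on $D$. By Lemma~\ref{l:marks}, $\vartheta(\beta)=B$ and
$\vartheta(\eta)=\{h\}\cup\{h_v\mid v\in Y\}$. Hence $w\vDash\Dm[\chi]$ iff $\chi$ is true at some
world of the submodel on $\B$, and~\eqref{a:start} and~\eqref{a:step} follow from
Lemma~\ref{l:code}(3). If $w\vDash\Dm[\mu]$, then $\vartheta([\mu])$ is a nonempty subset of $Y$, and
$[\mu\wedge\neg\Dm\mu]$ is true exactly at its last element $v$. So $\xi$ is true exactly at $h_v$.
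This world sees all of $D\cup\{t\}$ except $v$, which gives~\eqref{a:hub} and~\eqref{a:see}.

Let $v_1,\dots,v_k$ list the finite set $Y\cup\{b,e,h\}$. No world of $D\cup\{t\}$ sees all of them:
$h$ misses $h$, each $h_v$ misses $v$, and each of the other worlds misses $b$ or $e$. By
Lemma~\ref{l:dom}, $\Dom_{2,k}\notin\Lambda_P$. By Theorem~\ref{t:crit}, $\Lambda_P$ is not projective.

Finally, consider the rule
\[
  \Box p_1\vee\dots\vee\Box p_k\ \big/\ \Box\Box p_1\vee\dots\vee\Box\Box p_k.
\]
If its premise is true in a model on $\F$, then, evaluating it at $w$, we see that some $p_i$ is true
on $D\cup\{t\}$, and the conclusion is true in this model. So the rule is admissible in $\Log\F$. On
the generated subframe $D\cup\{t\}$, let $p_i$ be false exactly at $v_i$. The premise is true in this
model, but the conclusion is false at $e$, since $R^2(e)\supseteq D$. So the rule is not derivable in
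$\Log\F$, and the extension $\Log\F$ of $\Lambda_P$ is not structurally complete.
\end{proof}

The conjunction $\alpha_P$ of the axioms of $\Lambda_P$, including that of $\mathrm{K4}_2$, is
computable from $P$. Since $\Lambda_0\subseteq\mathrm{K4}_2$, we have $\Lambda_0+\alpha_P=\Lambda_P$.
Lemmas~\ref{l:hard}, \ref{l:yes}, and~\ref{l:no} complete the proof of Theorem~\ref{t:undec}.

\section{Least projective extensions}\label{s:least}

This section proves Theorem~\ref{t:least}.

\subsection{Extensions of wK4}

Let $\Lambda\supseteq\mathrm{wK4}$ be projective. As in the transitive case~\cite{DW12,Kos18}, this
forces linearity. Suppose that $y\notin R^{\le1}(x)$ and $x\notin R(y)$ in a $\Lambda$-cone. Then also
$x\notin R^{\le1}(y)$. By (C2), we can reinterpret $p$ and $q$ by definable sets so that
$x\vDash\Box^{\le1}p\wedge\neg q$ and $y\vDash\Box^{\le1}q\wedge\neg p$. In the resulting model $\M$,
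the unifiable formula $\varphi:=\Box^{\le1}p\vee\Box^{\le1}q$ is true on the upsets $R^{\le1}(x)$ and
$R^{\le1}(y)$. Let $\sigma$ be its projective unifier. By Lemma~\ref{l:repair}, in $\M^\sigma$ the
formula $\varphi$ is true at the root $w$, while $p$ is false at $y$ and $q$ is false at $x$. This is
impossible, as $x,y\in R^{\le1}(w)$. So all cones are $1$-linear, and $\Lin_1\in\Lambda$.
Theorem~\ref{t:crit} now gives the first claim of Theorem~\ref{t:least}.

For $m\ge2$, consider the frame on $\{0,\dots,m\}$ in which $i$ sees $j$ iff $j\notin\{0,i\}$. It is a
$1$-linear $\mathrm{wK4}$-frame whose only nonempty proper upset is $\{1,\dots,m\}$. By
Lemma~\ref{l:dom}, it validates $\Dom_{1,k}$ iff $k<m$. Thus no finite part of the given axioms
axiomatizes $\mathrm{wK4}+\mathrm P_1$, and this logic is not finitely axiomatizable.

\subsection{The remaining cases}

\begin{lemma}\label{l:meet}
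If $\Lambda_1$ and $\Lambda_2$ are projective, then so is $\Lambda_1\cap\Lambda_2$.
\end{lemma}
\begin{proof}
Let $\varphi$ be unifiable in $\Lambda_1\cap\Lambda_2$, and let $\sigma_i$ be its projective unifier in
$\Lambda_i$. For large $m$, the formula $\sigma_ip$ is equivalent in $\Lambda_i$ to
$\ite{\Box^{\le m}\varphi}{p}{\sigma_ip}$. So we may assume that
$\varphi\vdash_\K\sigma_i\chi\leftrightarrow\chi$ for all $\chi$. Put $\sigma p:=\sigma_1(\sigma_2p)$.
Then $\varphi\vdash_\K\sigma p\leftrightarrow p$ and $\sigma\varphi\in\Lambda_2$. From
$\varphi\vdash_\K\sigma_2\varphi$ we get $\sigma_1\varphi\vdash_\K\sigma\varphi$, so
$\sigma\varphi\in\Lambda_1$ as well.
\end{proof}

Let $\B_m$ be the frame on $\{x_0,\dots,x_m\}$ in which $x_{i+1}$ sees only $x_i$ and $x_0$ sees
nothing. Let $(D_m,R):=\D(\B_m,\emptyset)$. Define $\F_m$ on $D_m\times\{0,1\}$ by letting $(x,i)$ see
$(y,j)$ iff $xRy$ and $i\le j$. This is a $\mathrm{K4}_2$-frame. Its only nonempty proper upset is the
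\emph{upper layer} $D_m\times\{1\}$, and $(x,i)\mapsto(x,1)$ is a p-morphism onto this layer.

\begin{lemma}\label{l:each}
Each $\Log\F_m$ is projective.
\end{lemma}
\begin{proof}
Supplement the formulas of Lemma~\ref{l:marks} with
\[
  \nu_h:=\Hub,\qquad\nu_{x_0}:=\Body\wedge\neg\Dm\Body,\qquad\nu_{x_{i+1}}:=\Body\wedge\Dm\nu_{x_i}.
\]
Write $\nu_x(p)$ for $\nu_x$ with $p$ in place of $g$. If $p$ is not constant in a model on $(D_m,R)$,
then $\nu_x(p)$ defines $\{x\}$ for every $x\in D_m$.

Let $\tau$ be a unifier of $\varphi$, and put $\varepsilon:=\Box^{\le2}\varphi$. For the variables $p$
of $\varphi$, define
\begin{align*}
  \rho_x(p)&:=\bigwedge_{y\in R(x)}\Dm(\varepsilon\wedge\nu_y(p))\wedge
      \bigwedge_{y\in D_m\setminus R(x)}\neg\Dm(\varepsilon\wedge\nu_y(p)),\\
  p^*&:=\Box^{\le2}(\varepsilon\to p)\vee\bigvee_{x\in D_m}
      \bigl(\rho_x(p)\wedge\Dm^{\le2}(\varepsilon\wedge\nu_x(p)\wedge p)\bigr),\\
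  \sigma p&:=\ite{\varepsilon}{p}{\ite{\Dm^{\le2}\varepsilon}{p^*}{\tau p}}.
\end{align*}
Then $\varphi\vdash_\K\sigma p\leftrightarrow p$. Consider a model on $\F_m$. The set
$\vartheta(\varepsilon)$ is an upset. If it is the whole frame or is empty, then $\sigma$ acts as the
identity or as $\tau$ respectively, and $\sigma\varphi$ is true in the model.

Otherwise $\vartheta(\varepsilon)$ is the upper layer. We claim that $(x,0)\vDash p^*$ iff
$(x,1)\vDash p$. This is clear if $p$ is constant on the upper layer. If it is not, then
$(x,0)\vDash\rho_{x'}(p)$ iff $R(x)=R(x')$. Distinct worlds of $D_m$ have distinct sets of successors,
so this means $x=x'$, and the claim follows. Thus $\vartheta^\sigma$ is the pullback of the valuation
of the upper layer along the p-morphism $(x,i)\mapsto(x,1)$. As $\varphi$ is true on that layer,
$\sigma\varphi$ is true in the model.
\end{proof}

\begin{lemma}\label{l:all}
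No logic contained in $\bigcap_m\Log\F_m$ is projective.
\end{lemma}
\begin{proof}
The formula
\[
  \varphi:=(u\to\Dm u\wedge\neg\Dm r)\wedge
     \bigl(\Dm r\wedge\neg\Dm u\to(p\vee q)\wedge\neg(\Dm p\wedge\Dm q)\bigr)
\]
in the variables $p,q,r,u$ is unified in $\K$ by substituting $\bot$ for all of them. Suppose that it
has a projective unifier $\sigma$ in a logic valid in all $\F_m$, and let $d$ be the modal depth of
$\sigma p$. Define a model $\M$ on $\F_{d+2}$ by
\[
  \vartheta(r):=\{(b,1)\},\quad\vartheta(u):=\{(e,1)\},\quad\vartheta(q):=\{(x_{d+1},1)\},\quad
  \vartheta(p):=\{(x_i,1)\mid i\ne d+1\},
\]
all other variables being false everywhere. Then $\varphi$ is true on the upper layer. By
Lemma~\ref{l:repair}, $\varphi$ is true in $\M^\sigma$, and $\M^\sigma$ agrees with $\M$ on the upper
layer.

We first argue in $\M^\sigma$. The worlds $(h,0)$ and $(x_i,0)$ see $(b,1)$, so $u$ is false at them.
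Then $u$ is false at both successors of $(b,0)$, hence at $(b,0)$. Therefore every $(x_i,0)$ satisfies
$\Dm r\wedge\neg\Dm u$, and so satisfies $(p\vee q)\wedge\neg(\Dm p\wedge\Dm q)$. The world
$(x_{d+1},0)$ sees $(x_d,0)$ and $(x_d,1)$, and $p$ is true at the latter. So $q$ is false and $p$ is
true at $(x_d,0)$. The world $(x_{d+2},0)$ sees $(x_{d+1},0)$ and $(x_{d+1},1)$, and $q$ is true at the
latter. So $p$ is false at $(x_{d+1},0)$. Thus $\sigma p$ distinguishes $(x_d,0)$ from $(x_{d+1},0)$
in $\M$.

On the other hand, for $l\le d$, every formula of depth at most $l$ is constant in $\M$ on each of the
sets
\[
  \{(x_i,1)\mid l\le i\le d\}\quad\text{and}\quad\{(x_i,0)\mid l\le i\le d+1\}.
\]
For $l=0$ this holds by the choice of $\vartheta$. The induction step holds because, for $i>0$, the
successors of $(x_i,j)$ are $(b,j')$, $(h,j')$, and $(x_{i-1},j')$ with $j'\ge j$. For $l=d$ we get a
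contradiction.
\end{proof}

Now let $\Lambda_0$ be $\K$ or $\mathrm{K4}_n$ with $n\ge2$, and suppose that $\Lambda$ is a minimal
projective extension of $\Lambda_0$. By Lemmas~\ref{l:meet} and~\ref{l:each}, $\Lambda\cap\Log\F_m$ is
a projective extension of $\Lambda_0$. By minimality, $\Lambda\subseteq\Log\F_m$ for all $m$, contrary
to Lemma~\ref{l:all}. This completes the proof of Theorem~\ref{t:least}.

\section{Remaining problems}\label{s:open}

\subsection{Reflexive logics}
Lemma~\ref{l:marks} depends on the irreflexive world $b$. We do not know whether
Theorem~\ref{t:undec} and the last claim of Theorem~\ref{t:least} remain true for reflexive
$2$-transitive logics.

\subsection{Completeness of the logics from the criterion}
The proof of Theorem~\ref{t:crit} takes place in the canonical model and needs no completeness with
respect to frames. We have not determined whether the logics $\mathrm P_n$ themselves have the finite
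model property or are decidable.

\begin{thebibliography}{DKW22}

\bibitem[BG22]{BG22}
Philippe Balbiani and Quentin Gougeon.
\newblock Projective unification through duality.
\newblock In {\em Advances in Modal Logic}, volume~14. College Publications, 2022.

\bibitem[Blo80]{Blo80}
Willem~J. Blok.
\newblock The lattice of modal logics: an algebraic investigation.
\newblock {\em J. Symb. Log.}, 45:221--236, 1980.

\bibitem[Car22]{Car22}
James Carr.
\newblock {\em Hereditary structural completeness over K4: Rybakov's theorem revisited}.
\newblock MSc thesis MoL-2022-02, University of Amsterdam, 2022.

\bibitem[Cit78]{Cit78}
Alexander Citkin.
\newblock On structurally complete superintuitionistic logics.
\newblock {\em Soviet Math. Dokl.}, 19:816--819, 1978.

\bibitem[CZ97]{CZ97}
Alexander Chagrov and Michael Zakharyaschev.
\newblock {\em Modal Logic}.
\newblock Clarendon Press, Oxford, 1997.

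\bibitem[DKW22]{DKW22}
Wojciech Dzik, S{\l}awomir Kost, and Piotr Wojtylak.
\newblock Unification types and union splittings in intermediate logics.
\newblock Preprint, arXiv:2205.10644, 2022.

\bibitem[DW12]{DW12}
Wojciech Dzik and Piotr Wojtylak.
\newblock Projective unification in modal logic.
\newblock {\em Log. J. IGPL}, 20:121--153, 2012.

\bibitem[Dzi11]{Dzi11}
Wojciech Dzik.
\newblock Remarks on projective unifiers.
\newblock {\em Bull. Sect. Logic}, 40:37--46, 2011.

\bibitem[Ghi00]{Ghi00}
Silvio Ghilardi.
\newblock Best solving modal equations.
\newblock {\em Ann. Pure Appl. Logic}, 102:183--198, 2000.

\bibitem[Kos18]{Kos18}
S{\l}awomir Kost.
\newblock Projective unification in transitive modal logics.
\newblock {\em Log. J. IGPL}, 26:548--566, 2018.

\bibitem[Kos22]{Kos22}
Zofia Kostrzycka.
\newblock Projective unification in weakly transitive and weakly symmetric modal logics.
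\newblock {\em J. Log. Comput.}, 32, 2022.

\bibitem[Lem23]{Lem23}
Simon Lemal.
\newblock {\em Hereditary structural completeness of weakly transitive modal logics}.
\newblock MSc thesis MoL-2023-28, University of Amsterdam, 2023.

\bibitem[Mak69]{Mak69}
David Makinson.
\newblock A normal modal calculus between T and S4 without the finite model property.
\newblock {\em J. Symb. Log.}, 34:35--38, 1969.

\bibitem[Min67]{Min67}
Marvin Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

\bibitem[Ryb95]{Ryb95}
Vladimir~V. Rybakov.
\newblock Hereditarily structurally complete modal logics.
\newblock {\em J. Symb. Log.}, 60:266--288, 1995.

\bibitem[Soa87]{Soa87}
Robert~I. Soare.
\newblock {\em Recursively Enumerable Sets and Degrees}.
\newblock Springer, 1987.

\end{thebibliography}
\end{document}
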